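\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Coh}{\mathfrak{Coh}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bL}{\overline{\Lambda}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Characteristic cycles and the local mirror map]{Characteristic cycles on the stack of coherent sheaves on an elliptic curve and the local mirror map}
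\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the characteristic cycles of all Eisenstein sheaves on the stack of coherent sheaves on a complex elliptic curve. The multiplicities of the components of the global nilpotent cone are the coefficients of products of the series that invert the mirror maps of toric Calabi--Yau threefolds. These are the generating series of open Gromov--Witten invariants. More generally, we express the characteristic cycle of any complex with nilpotent singular support in terms of its stalks, and we identify the local Euler obstructions of the relevant strata with Faber polynomials of the mirror map. We also solve, in all ranks, Hennecart's problem of comparing the Harder--Narasimhan and Jordan parametrizations of the components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the characteristic cycle map for sheaves with nilpotent singular support on the stack $\Coh$ of coherent sheaves on a complex elliptic curve $X$. A cotangent vector to $\Coh$ is a Higgs sheaf $(E,\theta)$, with $\theta\in\End E$. The nilpotent Higgs sheaves form a Lagrangian substack, the global nilpotent cone \cite{La88}. The basic sheaves with singular support in this cone are Laumon's Eisenstein sheaves \cite{La90}. Their simple constituents give Schiffmann's canonical basis of the elliptic Hall algebra \cite{BS12,Sch12}.

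Hennecart \cite{Hen21} described the components of the elliptic nilpotent cone. He proved that the characteristic cycle map is a unitriangular isomorphism from the completed Grothendieck group of spherical Eisenstein sheaves to the group of Lagrangian cycles on the cone. Yuan \cite{Yua26} has recently constructed the canonical basis in every genus and, subject to a conjecture stated there, shown that the characteristic cycle map is again an isomorphism.

The question that remains is to compute this isomorphism. In genus one its diagonal blocks, one for each Harder--Narasimhan stratum, reduce to Springer theory \cite[\S4.3]{Hen21}. We know of no earlier formula for the other entries, which measure how the closure of one stratum is singular along another. A model for an answer is the theorem of Evens and Mirkovi\'c \cite{EM99} that microlocal multiplicities on the affine Grassmannian are weight multiplicities. We show that for an elliptic curve the answer comes from local mirror symmetry.

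\subsection{The main results}

Let $\Z^+=\{(r,d)\in\Z^2\mid r>0,\text{ or }r=0\text{ and }d>0\}$ be the set of classes $\cl E=(\rk E,\deg E)$ of nonzero sheaves. We order $\Z^2$ lexicographically. Let $\M$ be the set of finite multisets $\lambda=(\lambda_1\geq\dots\geq\lambda_s)$ of elements of $\Z^+$, and put
\[
|\lambda|=\sum_i\lambda_i,\qquad \varepsilon(\lambda)=(-1)^{\sum_{i<j}\det(\lambda_i,\lambda_j)}.
\]
The sign does not depend on the order of the parts.

\subsubsection{The two parametrizations of the components}
The \emph{kernel type} of a nilpotent Higgs sheaf is the multiset $\lambda$ with $\lambda_j=\cl(\ker\theta^j/\ker\theta^{j-1})$. Let $\Lambda_\lambda$ be the stack of Higgs sheaves of kernel type $\lambda$. By a theorem of Bozec (\cite{Boz17}, see \cite[Theorem 3.4]{Hen21}), the closures $\bL_\lambda$ are the irreducible components of the nilpotent cone. His Jordan type is the sequence $(\lambda_j-\lambda_{j+1})_j$.

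For a primitive $\delta\in\Z^+$, write the parts of $\lambda$ proportional to $\delta$ as $k_1\delta\geq k_2\delta\geq\cdots$, and let $\lambda^\delta$ be the partition $(k_1,k_2,\dots)$. Let $\mathfrak{Z}_\lambda\subset\Coh$ be the locus of sheaves $\bigoplus_{\delta,j}E_{\delta,j}$, where $E_{\delta,j}$ is indecomposable of class $(\lambda^\delta)'_j\,\delta$ and the stable factors of distinct summands are not isomorphic. The prime denotes the transposed partition. Let $\mathscr{N}_\lambda$ be the closure of the set of nilpotent $(E,\theta)$ with $E\in\mathfrak{Z}_\lambda$. By \cite[Theorem 1.1]{Hen21}, $\lambda\mapsto\mathscr{N}_\lambda$ is a second bijection from $\M$ to the set of components.

\begin{theorem}\label{thm1}
For every $\lambda\in\M$ we have $\mathscr{N}_\lambda=\bL_\lambda$.
\end{theorem}

So one passes from the Harder--Narasimhan data of a component to its Jordan type by transposing the partitions, sorting the resulting classes lexicographically, and taking successive differences. This solves the problem of \cite[\S3.5]{Hen21}, where ranks up to three are treated.

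\subsubsection{Characteristic cycles of Eisenstein sheaves}
For a sequence $\bm\beta=(\beta_1,\dots,\beta_s)$ in $\Z^+$, let $\mathfrak{X}_{\bm\beta}$ be the smooth irreducible stack of flags $0=W_0\subset\dots\subset W_s=E$ with $\cl(W_i/W_{i-1})=\beta_i$. The Eisenstein sheaf $\Eis_{\bm\beta}$ is the direct image of $\C[\dim\mathfrak{X}_{\bm\beta}]$ under the proper map $\mathfrak{X}_{\bm\beta}\to\Coh$.

A \emph{polygon} will mean the set $\Delta$ of lattice points in the convex hull of $0$ and finitely many elements of $\Z^+$. Put $\Delta^*=\Delta\setminus\{0\}$. Take variables $H_\beta$ for $\beta\in\Delta^*$, set $H_0=1$, and define
\begin{equation}\label{mirror}
y_\beta=H_\beta\exp\Bigg(\sum_{k\geq1}\frac{(-1)^{k-1}}{k}
\sum_{\substack{\gamma_1,\dots,\gamma_k\in\Delta\setminus\{\beta\}\\ \gamma_1+\dots+\gamma_k=k\beta}}
\frac{H_{\gamma_1}\cdots H_{\gamma_k}}{H_\beta^k}\Bigg),\qquad\beta\in\Delta^*.
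\end{equation}
This formal change of variables is invertible (Section \ref{secmirror}). A polynomial $f$ in the $H_\beta$ therefore has a Laurent expansion in the $y_\beta$. We write $[y^\lambda]f$ for the coefficient of $y^\lambda=\prod_iy_{\lambda_i}$.

\begin{theorem}\label{thm2}
Let $\lambda\in\M$, let $\Delta$ be a polygon containing its parts, and let $\bm\beta$ have sum $|\lambda|$. The multiplicity of $\bL_\lambda$ in $CC(\Eis_{\bm\beta})$ is zero unless all the $\beta_i$ lie in $\Delta$. In that case it equals
\[
\varepsilon(\bm\beta)\,\varepsilon(\lambda)\;[y^\lambda]\big(H_{\beta_1}\cdots H_{\beta_s}\big).
\]
In particular it does not depend on $X$.
\end{theorem}

If $\Delta$ is two-dimensional, a regular unimodular triangulation of it defines a toric Calabi--Yau threefold, and \eqref{mirror} is the mirror map of this threefold. It expresses the normalization condition of Gross and Siebert \cite{GS14}. The expansion of $H_\beta/y_\beta$ in the variables $y$ is the generating series of open Gromov--Witten invariants attached to the toric divisor $\beta$ \cite{CCLT16,Lau14}. Our proofs do not use this interpretation.

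For example, $\Delta=\{0,(1,0),(1,1),(2,-1)\}$ gives local $\mathbf{P}^2$. With $q=y_{(1,1)}y_{(2,-1)}/y_{(1,0)}^3$ one has $H_{(1,0)}=y_{(1,0)}(1-2q+5q^2-32q^3+286q^4-\cdots)$. Consider the Eisenstein sheaf of rank $s$ with all $\beta_i=(1,0)$, and the component whose general bundle has indecomposable summands of classes $(d,d)$, $(s-3d,0)$ and $(2d,-d)$, where $3d\leq s$. The multiplicity is the coefficient of $q^d$ in
\[
(1+2q+5q^2+32q^3+286q^4+\cdots)^s.
\]

\subsubsection{Arbitrary complexes and Euler obstructions}
For a sheaf $E$, let $\tau(E)\in\M$ be the multiset of classes of its indecomposable summands. For each primitive $\delta\in\Z^+$, evaluate symmetric functions in an alphabet $x_\delta$ by prescribing the power sums:
\begin{equation}\label{powersums}
p_k(x_\delta)=k\cdot\Big(\text{coefficient of $z^{k\delta}$ in }\log\sum_{\beta\in\Delta}H_\beta z^\beta\Big).
\end{equation}
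Put $\mathrm{m}_\tau=\prod_\delta \mathrm{m}_{\tau^\delta}(x_\delta)$, a product of monomial symmetric functions. It is a polynomial in the $H_\beta$. For a given value of $|\tau|$, only finitely many $\mathrm{m}_\tau$ are nonzero.

\begin{theorem}\label{thm3}
Let $f$ be a constructible function on $\Coh_\alpha$ whose characteristic cycle is supported in the nilpotent cone. Then $f(E)$ depends only on $\tau(E)$. For a polygon $\Delta$, put $f_\Delta=\sum_{|\tau|=\alpha}f(\tau)\,\mathrm{m}_\tau$. Let $\lambda$ have sum $\alpha$ and parts in $\Delta$.
\begin{enumerate}
\item The multiplicity of $\bL_\lambda$ in $CC(f)$ is $\varepsilon(\lambda)\,[y^\lambda]f_\Delta$.
\item If $f$ is the local Euler obstruction of $\overline{\mathfrak{Z}}_\lambda$, then up to sign $f_\Delta$ is the unique polynomial in the $H_\beta$ whose expansion is $y^\lambda$ plus terms having at least one negative exponent.
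\end{enumerate}
\end{theorem}

Part (1) applies to the stalkwise Euler characteristic of any complex with nilpotent singular support. In particular it applies to the simple spherical and twisted spherical Eisenstein sheaves of \cite{Sch12,Hen21}. The condition in (2) is the several-variable form of the definition of Faber polynomials. It also resembles the shape of the theta functions of a del Pezzo surface with a smooth anticanonical curve, the first of which is identified with the open mirror map in \cite{GRZ22}.

\subsection{Strategy of proof}

\subsubsection{Theorem \ref{thm1}}
The Euler characteristic function of $\Eis_{\bm\beta}$ does not depend on the order of the $\beta_i$. The lexicographic order makes its characteristic cycle triangular for Bozec's parametrization. The order by slopes makes it triangular for Hennecart's. Hence the two parametrizations agree.

\subsubsection{Theorems \ref{thm2} and \ref{thm3}}
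The components give a basis $(L_\lambda)$ of a completed polynomial ring in the $H_\beta$. We study it when parts are repeated many times. Our main tool is the class of $\ker\theta^j/\ker\theta^{j-1}$ in the full Grothendieck group $K_0(X)=\Z\oplus\Pic X$. For a part that is repeated often, this class survives degeneration. This forces $L_{(\beta,\dots,\beta)}$ to satisfy, asymptotically, differential equations that characterize the powers of $y_\beta$.

We then multiply an arbitrary $L_\nu$ by such elements, one for each point of $\Delta^*$. The product is supported on limits of direct sums whose eigenvalues collide. In such a limit we follow the elementary divisors of $\theta-T$ as the valuation of $T$ varies. A rigidity property of flags indexed by all the lattice points of a polygon determines them, and this gives the polynomial part of the expansion of $L_\nu$. The idea of following a piecewise linear path and showing that it cannot bend was suggested by the non-archimedean treatment of theta functions of Keel and Yu \cite{KY23}.

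\subsection{Contents of the paper}
Section \ref{secalg} introduces the algebra of constructible functions and the mirror map. Section \ref{seccone} proves Theorem \ref{thm1} and describes the general points of the components. Section \ref{secdeg} contains four lemmas on degenerations. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{secproofs}.

\subsection{Notations and conventions}
For $\lambda\in\M$, $l(\lambda)$ is the number of parts and $\lambda(\beta)$ is the multiplicity of $\beta$. Multisets are added by adding multiplicities, and $\beta^k$ consists of $k$ copies of $\beta$. Multisets with parts in $\Delta$ are identified with elements of $\N^{\Delta^*}$. We write $[E]$ for the class of $E$ in $K_0(X)$. Harder--Narasimhan polygons are drawn concave in the (rank, degree) plane.

A function is called constructible if it is so on every open substack of finite type. We normalize $CC$ so that perverse sheaves have effective cycles. It is a bijection from constructible functions to conic Lagrangian cycles, and it sends the Euler obstruction of a subvariety to its conormal variety, up to sign \cite[Chapter IX]{KS90}.

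We use freely the following facts (\cite{Ati57}, see also \cite{BS12}). Indecomposable sheaves are semistable. The semistable sheaves of a given slope form a category equivalent to that of torsion sheaves. A semistable sheaf is stable exactly when its class is primitive, and it is then determined by its class in $K_0(X)$. If $F,G$ are semistable and $F$ has the smaller slope, then $\Hom(F,G)$ and $\Ext^1(G,F)$ have dimension $|\det(\cl F,\cl G)|$.

\section{Constructible functions and the mirror map}\label{secalg}

\subsection{Euler characteristics of flag varieties}
Let $f_{\bm\beta}(E)$ be the Euler characteristic of the variety of flags of type $\bm\beta$ in $E$. We allow entries $\beta_i=0$. The Euler characteristic function of $\Eis_{\bm\beta}$ is $\varepsilon(\bm\beta)f_{\bm\beta}$.

\begin{lemma}\label{euler}
We have $f_{\bm\beta}(E'\oplus E'')=\sum f_{\bm\beta'}(E')f_{\bm\beta''}(E'')$, summed over all decompositions $\beta_i=\beta_i'+\beta_i''$ in $\Z^+\cup\{0\}$. If $E$ is indecomposable of class $\sum\beta_i$, then $f_{\bm\beta}(E)$ is $1$ when all the $\beta_i$ are proportional to $\cl E$, and $0$ otherwise. In particular $f_{\bm\beta}$ does not depend on the order of the $\beta_i$.
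\end{lemma}

\begin{proof}
For the first formula, take the fixed points of the torus scaling $E''$.

Let $E$ be indecomposable of class $(r,d)$. It is uniserial in the category of semistable sheaves of its slope, which settles the proportional case. Otherwise some $W_i$ has a class $(r',d')$ with $r'd\neq d'r$. The group $X\times\Pic^0X\simeq X\times X$ acts on sheaves by translation and twisting. The element $(ra,da)$ moves the determinant of a sheaf of class $(r',d')$ by $(r'd-d'r)a$. It fixes the stable factor of $E$, hence $E$, up to isomorphism. So all the fibres of the map $\det W_i$ from the flag variety to $\Pic^{d'}X$ are isomorphic. Since $\chi(\Pic^{d'}X)=0$, we get $f_{\bm\beta}(E)=0$.
\end{proof}

\subsection{The algebra}
Take a variable $H_\beta$ for every $\beta\in\Z^+$, with $H_0=1$ and $H_\gamma=0$ for $\gamma<0$. Let $A_\alpha$ be the space of all formal sums $\sum_{|\lambda|=\alpha}a_\lambda H^\lambda$ with $a_\lambda\in\Q$. Then $A=\bigoplus_\alpha A_\alpha$ is a commutative algebra.

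Let $\mathbf{p}(\lambda)$ be the concave path obtained by ordering the parts of $\lambda$ by decreasing slope. If $f_\lambda(E)\neq0$, then $\mathbf{p}(\lambda)$ lies on or below the Harder--Narasimhan polygon of $E$. This leaves finitely many $\lambda$ on each open substack of finite type. Hence $H^\lambda\mapsto f_\lambda$ maps $A_\alpha$ to constructible functions on $\Coh_\alpha$.

Products go to convolutions $p_*q^*(f_1\boxtimes\dots\boxtimes f_s)$, where $p$ and $q$ send a flag to its total sheaf and to its subquotients. By Lemma \ref{euler}, pull-back along the direct sum corresponds to the algebra morphism $\nabla$ from $A$ to its completed tensor square given by
\[
\nabla H_\gamma=\sum_{\gamma'+\gamma''=\gamma}H_{\gamma'}\otimes H_{\gamma''}.
\]
For $\alpha\in\Z^+$, let $D_\alpha f$ be the coefficient of the monomial $H_\alpha$ in the first factor of $\nabla f$. Then $D_\alpha$ is the derivation with $D_\alpha H_\gamma=H_{\gamma-\alpha}$.

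For $f\in A$ and a polygon $\Delta$, let $f_\Delta$ be the polynomial obtained by setting $H_\gamma=0$ for $\gamma\notin\Delta$. We check in Section \ref{secend} that this agrees with the notation of Theorem \ref{thm3}.

\subsection{The mirror map}\label{secmirror}
A \emph{height} on $\Delta$ is a linear form $\ell$, equal to $r$ or to $Mr+d$ with $M\in\Z$, that is injective on $\Delta$ and positive on $\Delta^*$. Every large $M$ gives a height. We call $\Delta$ \emph{separated} if the rank is a height. Fix a height and put, for $n\in\Z^{\Delta^*}$ and $j\geq0$,
\[
w(n)=\sum_\beta n(\beta)\ell(\beta)^2,\qquad \phi_j(n)=\sum_\beta n(\beta)\max(\ell(\beta)-j,0).
\]
We call $w(n)$ the weight of $H^n$. Let $\mathcal{C}$ be the monoid of those $n$ with $\phi_0(n)=0$ and all $\phi_j(n)\geq0$. The $\phi_j(n)$ determine $n$, and $w=2\sum_{j\geq1}\phi_j$ on $\mathcal{C}$. Therefore
\begin{equation}\label{finite}
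\text{$w>0$ on $\mathcal{C}\setminus\{0\}$, and $\{n\in\mathcal{C}\mid w(n)\leq D\}$ is finite for every $D$.}
\end{equation}

We complete $\Q[H_\beta^{\pm1}:\beta\in\Delta^*]$ with respect to the weight. The monomials in the $k$-th term of \eqref{mirror} have weight $\sum_i(\ell(\gamma_i)-\ell(\beta))^2\geq k$. So $y^n$ is $H^n$ plus terms of higher weight, and every element of the completion has a unique expansion in the $y^n$. The expansion of a polynomial is found by repeated substitution and does not depend on $\ell$.

Formula \eqref{mirror} also makes sense, coefficient by coefficient, with $\Z^+\cup\{0\}$ in place of $\Delta$. Call the resulting series $\hat y_\beta$. It specializes to $y_\beta$.

\begin{lemma}\label{ode}
We have $D_\alpha\hat y_\beta=0$ for all $\alpha,\beta\in\Z^+$.
\end{lemma}

\begin{proof}
Put $P=\sum_\gamma H_\gamma z^\gamma$. Then $\log(\hat y_\beta/H_\beta)$ is the constant term in $z$ of $\log(P/H_\beta z^\beta)$, expanded in powers of $H_\beta^{-1}$. Since $D_\alpha P=z^\alpha P$, we find that $D_\alpha\hat y_\beta/\hat y_\beta$ is the constant term of $z^\alpha$, which is zero.
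\end{proof}

\section{The global nilpotent cone}\label{seccone}

\subsection{Proof of Theorem \ref{thm1}}\label{secthm1}
We first recall the formula for proper direct images. Let $U\to\Coh_\alpha$ be a smooth chart, and let $p:Y=U\times_{\Coh}\mathfrak{X}_{\bm\beta}\to U$ be the projection. For a constructible function $f$ on $Y$, the cycle $CC(p_*f)$ is obtained from $CC(f)$ by refined pull-back and proper push-forward along
\begin{equation}\label{corr}
T^*Y\longleftarrow Y\times_UT^*U\longrightarrow T^*U
\end{equation}
(\cite[Proposition 9.4.2]{KS90}). A covector on $U$ pulls back to $q^*(\theta_1,\dots,\theta_s)$ exactly when it is a Higgs field that preserves the flag and induces $\theta_i$ on $W_i/W_{i-1}$. In particular, for any ordering $\bm\beta$ of $\lambda$,
\begin{equation}\label{support}
\text{each point of $|CC(f_\lambda)|$ has a flag of type $\bm\beta$ with $\theta W_j\subset W_{j-1}$ for all $j$.}
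\end{equation}

Order $\lambda$ lexicographically. A flag as in \eqref{support} has $W_j\subset\ker\theta^j$. So if $\bL_\kappa$ occurs in $CC(f_\lambda)$, then
\begin{equation}\label{dominance}
\kappa_1+\dots+\kappa_j\geq\lambda_1+\dots+\lambda_j\quad\text{for all }j.
\end{equation}
A point of $\Lambda_\lambda$ has exactly one such flag. Over $\Lambda_\lambda$ the intersection with the zero section in \eqref{corr} is therefore proper and nonempty. Hence $\bL_\lambda$ has positive multiplicity in $CC(\Eis_\lambda)$.

Now order $\lambda$ by decreasing slope. Write $\lambda\leq_{HN}\kappa$ if $|\lambda|=|\kappa|$ and one of the following holds:
\begin{itemize}
\item $\mathbf{p}(\kappa)$ lies above $\mathbf{p}(\lambda)$ and differs from it;
\item the two paths agree, and $\kappa^\delta$ dominates $\lambda^\delta$ for all $\delta$.
\end{itemize}
Each element has finitely many predecessors in this order. We claim that
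\begin{equation}\label{hntri}
CC(f_\lambda)=\pm[\mathscr{N}_\lambda]+\sum_{\kappa>_{HN}\lambda}a_\kappa[\mathscr{N}_\kappa].
\end{equation}
The argument is that of \cite[\S4.3.2]{Hen21}. The function $f_\lambda$ is supported on sheaves whose polygon lies on or above $\mathbf{p}(\lambda)$. On the stratum with polygon $\mathbf{p}(\lambda)$, every flag of type $\lambda$ refines the Harder--Narasimhan filtration. There $f_\lambda$ is the smooth pull-back of an exterior product of functions on semistable stacks. The factor of slope $\delta$ is locally modelled on $\mathfrak{gl}_k/\mathrm{GL}_k$, where the function comes from the partial Grothendieck--Springer map with block sizes $\lambda^\delta$. Its Fourier transform comes from the birational map from $T^*(\mathrm{GL}_k/P)$ onto the closure of the nilpotent orbit of type $(\lambda^\delta)'$. So its cycle contains the conormal variety of that orbit once, and otherwise only those of smaller orbits. This gives \eqref{hntri}.

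Define a permutation $\sigma$ of $\M$ by $\bL_\lambda=\mathscr{N}_{\sigma\lambda}$. As $\bL_\lambda$ occurs in $CC(f_\lambda)$, we have $\sigma\lambda\geq_{HN}\lambda$ for all $\lambda$. The sequence $\sigma^{-k}\lambda$ is thus decreasing, hence stationary. Since $\sigma$ is bijective, $\sigma\lambda=\lambda$. \qed

\subsection{The basis of components}
The proof shows that $\bL_\lambda$ has multiplicity one in $CC(\Eis_\lambda)$. By \eqref{hntri}, $A_\alpha$ is identified with the space of all $\Q$-valued constructible functions on $\Coh_\alpha$ with nilpotent characteristic cycle. Define $L_\lambda\in A$ and linear forms $c_\lambda$ on $A$ by
\[
CC(L_\lambda)=\varepsilon(\lambda)[\bL_\lambda],\qquad f=\sum_\lambda c_\lambda(f)L_\lambda.
\]
The conic Lagrangian $\bL_\lambda=\mathscr{N}_\lambda$ is the conormal variety of its projection $\overline{\mathfrak{Z}}_\lambda$. So $\pm L_\lambda$ is the Euler obstruction of $\overline{\mathfrak{Z}}_\lambda$.

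Let $\preceq$ be the partial order generated by the relations $\lambda\preceq\kappa$ for $c_\kappa(H^\lambda)\neq0$. Then $L_\lambda$ is $H^\lambda$ plus a combination of the $H^\kappa$ with $\kappa\succ\lambda$. By \eqref{dominance},
\begin{equation}\label{length}
\lambda\preceq\kappa\implies l(\kappa)\leq l(\lambda).
\end{equation}

\begin{lemma}\label{FM}
Let $g(r,d)=(Mr+d,-r)$. If $Mr+d$ is positive on all parts of $\lambda$ and $\kappa$, then $c_{g\kappa}(H^{g\lambda})=c_\kappa(H^\lambda)$.
\end{lemma}

\begin{proof}
Twist by a line bundle of degree $M$ and apply the Fourier--Mukai transform \cite{Muk81}. This acts on classes by $g$. It identifies the open substack of sheaves with all slopes $>-M$ with that of bundles with all slopes $\leq0$. It carries $\mathfrak{Z}_\kappa$ to $\mathfrak{Z}_{g\kappa}$, and $f_\lambda$ to $f_{g\lambda}$ by Lemma \ref{euler}. Finally $\varepsilon(g\kappa)=\varepsilon(\kappa)$.
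\end{proof}

If $Mr+d$ is a height on $\Delta$, then $g\Delta$ is separated and the height becomes the rank.

\subsection{Rigid flags}

\begin{lemma}\label{rigid}
Let $\Delta=\{0=\gamma_0<\gamma_1<\dots<\gamma_m\}$ be a separated polygon. A general flag $0=S_{\gamma_0}\subset\dots\subset S_{\gamma_m}=V$ with $\cl S_\gamma=\gamma$ has the following properties.
\begin{enumerate}
\item The successive quotients are stable vector bundles.
\item The Harder--Narasimhan polygon of $V$ is the upper boundary of the convex hull of $\Delta$.
\item The flag is isolated among the flags $S'$ in $V$ with $[S'_\gamma]=[S_\gamma]$ for all $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the path through $\gamma_0,\dots,\gamma_m$. Its edges are primitive. As long as the path has consecutive vertices $a,b,c$ with $b$ strictly below the segment $[a,c]$, delete $b$. At each stage, every point of $\Delta$ is a vertex or lies strictly below the path. The triangle $abc$ lies on or above the path, and its lattice points belong to $\Delta$. So it has no lattice points besides its vertices, and $|\det(b-a,c-b)|=1$. The process ends with the upper boundary, divided into primitive edges.

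Let $F,F'$ be stable of classes $b-a$ and $c-b$. There is a nonsplit extension $0\to F\to G\to F'\to0$, and we claim that $G$ is stable. Its polygon lies in the unimodular triangle with vertices $0$, $\cl F'$, $\cl G$. If it were unstable, it would have a stable subsheaf of class $\cl F'$. This subsheaf has no nonzero map to $F$, so it would split the extension. Note also that $\dim\Hom(F,G)=1$.

Form these extensions successively, and take the direct sum over the final edges. We get a flag for which $S_c/S_a$ is stable for every edge $[a,c]$ met in the process. This condition is open, so it holds for a general flag. For a general flag the subquotients along the final path are also pairwise nonisomorphic. This proves (1) and (2).

Let $S'$ be as in (3) and close to $S$. Its subquotients along all these edges are stable, hence isomorphic to those of $S$. Along the final path the slopes do not increase. So for a vertex $a$ of that path $\Hom(S'_a,V/S_a)=0$, and $S'_a=S_a$. Now restore the deleted vertices in reverse order. Each time $S'_b=S_b$, because $\dim\Hom(S_b/S_a,S_c/S_a)=1$.
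\end{proof}

By duality, a general chain of surjections $V=Q_{\gamma_m}\to\dots\to Q_{\gamma_0}=0$ with $\cl Q_\gamma=\gamma$ has stable locally free kernels and is isolated in the same sense. The classes of all quotients of this $V$ lie on or above the lower boundary of the convex hull.

\subsection{General points of the components}\label{secgen}
Let $(E,\theta)\in\Lambda_\kappa$. For a part $\beta=\kappa_j$ put
\[
S_\beta=\ker\theta\cap\theta^{j-1}E\simeq\ker\theta^j/\ker\theta^{j-1},\qquad Q_\beta=\theta^{j-1}E/\theta^jE,\qquad\xi_\beta=[S_\beta]=[Q_\beta].
\]
The $S_\beta$ form a flag in $\ker\theta$, and the $Q_\beta$ form a chain of quotients of $\coker\theta$. They depend only on $\beta$.

Every flag of this type arises: take $E=\bigoplus_jS_{\kappa_j}$, with $\theta$ given by the inclusions. Similarly every chain of quotients arises. As $\Lambda_\kappa$ is irreducible, both the flag and the chain of a general point are general. So a very general point of $\Lambda_\kappa$ satisfies:
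\begin{itemize}
\item[(G1)] the successive quotients of the flag $(S_\beta)$ are semistable;
\item[(G2)] the $\xi_\beta$, for the distinct parts $\beta$ of $\kappa$, are linearly independent in $K_0(X)$;
\item[(G3)] if the set of parts of $\kappa$ is $\Delta^*$ with $\Delta$ separated, then $(S_\beta)$ and $(Q_\beta)$ satisfy the conclusions of Lemma \ref{rigid} and of its dual.
\end{itemize}
For (G2), note that the $\det S_\beta$ can be prescribed freely, and each of the countably many possible relations is a proper closed condition.

Each $\ker\theta^j$ is an iterated extension of the quotients in (G1). So its Harder--Narasimhan slopes are bounded below in terms of the \emph{set} of parts of $\kappa$, whatever their multiplicities.

\begin{lemma}\label{order}
If $\lambda\preceq\kappa$ and the parts of $\kappa$ lie in a polygon $\Delta$, then so do those of $\lambda$, and $\kappa-\lambda\in\mathcal{C}$ for any height.
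\end{lemma}

\begin{proof}
We may assume $c_\kappa(H^\lambda)\neq0$. For the first assertion, take for $\Delta$ the smallest polygon containing the parts of $\kappa$. By Lemma \ref{FM} we may assume it is separated.

Let $(E,\theta)\in\Lambda_\kappa$ be general. The flag $(S_\beta)$ is general, and its type is obtained by forgetting steps from the type in Lemma \ref{rigid}. By semicontinuity, the classes of subsheaves of $\ker\theta$ lie on or below the upper boundary of $\Delta$. Dually, the classes of quotients of $\coker\theta$ lie on or above the lower boundary. Let $\beta$ be a part of $\lambda$. Placing $\beta$ first, and then last, in \eqref{support} shows that it is a class of both kinds. So $\beta\in\Delta$.

For the second assertion, Lemma \ref{FM} lets us assume that the height is the rank. By \eqref{dominance}, the partition formed by the ranks of the parts of $\kappa$ dominates that of $\lambda$. This means that $\kappa-\lambda\in\mathcal{C}$.
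\end{proof}

It follows that $(L_\lambda)_\Delta=0$ unless $\lambda\in\N^{\Delta^*}$, and that the remaining $(L_\lambda)_\Delta$ form a basis of $\Q[H_\beta:\beta\in\Delta^*]$. Each is $H^\lambda$ plus monomials of higher weight with exponents in $\lambda+\mathcal{C}$.

\section{Degenerations of Higgs sheaves}\label{secdeg}

\subsection{Two microlocal estimates}

\begin{lemma}\label{collision}
Let $\nu^1,\dots,\nu^s\in\M$ and let $a_1,\dots,a_s\in\C$ be distinct. If $c_\kappa(L_{\nu^1}\cdots L_{\nu^s})\neq0$, then $\Lambda_\kappa\times\{0\}$ lies in the closure of the set of pairs
\[
\Big(\bigoplus_i(E_i,\theta_i+ta_i),\ t\Big),\qquad(E_i,\theta_i)\in\Lambda_{\nu^i},\quad t\in\C^*.
\]
\end{lemma}

\begin{proof}
Use \eqref{corr} with $\beta_i=|\nu^i|$, and let $C$ be the characteristic cycle of $q^*(L_{\nu^1}\boxtimes\dots\boxtimes L_{\nu^s})$ on $Y$. The scalar Higgs fields $(a_1,\dots,a_s)$ pull back to a one-form $\omega$ on $Y$. The translates $C+t\omega$ form a cycle on $T^*Y\times\mathbf{A}^1$. Pulling it back and pushing it forward gives a cycle class of dimension $\dim U+1$ on a closed subset $Z\subset T^*U\times\mathbf{A}^1$. Refined pull-backs commute with each other and with proper push-forward \cite[Chapter 6]{Ful98}. So the restriction of this class to $t=0$ is $\pm CC(L_{\nu^1}\cdots L_{\nu^s})$.

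The fibre $Z_t$ consists of Higgs sheaves with a $\theta$-stable flag whose $i$-th subquotient lies in $\bL_{\nu^i}+ta_i$. The fibre $Z_0$ lies in the nilpotent cone, so it contains no subvariety of dimension $\dim U+1$. The restricted cycle is therefore supported in the closure of $Z\setminus Z_0$. For $t\neq0$ the flag is split by the generalized eigenspaces. Finally, $\prod\Lambda_{\nu^i}$ is dense in $\prod\bL_{\nu^i}$.
\end{proof}

\begin{lemma}\label{restriction}
If $(c_{\lambda'}\otimes c_{\lambda''})(\nabla L_\kappa)\neq0$, then the direct sum of any point of $\Lambda_{\lambda'}$ and any point of $\Lambda_{\lambda''}$ lies in $\bL_\kappa$.
\end{lemma}

\begin{proof}
It suffices to treat general points. Take the usual smooth charts $U',U'',U$ in Quot schemes, the trivial bundle for $U$ being the sum of those for $U'$ and $U''$. The torus $\C^*$ scaling the second summand acts on $U$ and preserves $f=L_\kappa$. The product $U'\times U''$ is open in the fixed locus, and $\theta'\oplus\theta''$ is the invariant covector extending $(\theta',\theta'')$.

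Let $h$ be a holomorphic germ at the corresponding point $x\in U'\times U''$, with $dh(x)=(\theta',\theta'')$ and with the graph of $dh$ transverse to $\Lambda_{\lambda'}\times\Lambda_{\lambda''}$. We use the local index formula for constructible functions \cite{Sch04}. It says that $f(x)$ minus the Euler integral of $f$ over the Milnor fibre of $h$ is, up to sign, the local intersection number of the characteristic cycle with the graph of $dh$. For $f|_{U'\times U''}$ this number is nonzero by hypothesis.

Linearize the action of the circle near $x$, and extend $h$ to an invariant holomorphic germ $\tilde h$ on $U$. The Euler integral over its Milnor fibre, taken in an invariant ball, localizes to the fixed points. So $\tilde h$ gives the same nonzero number. By the index formula again, $d\tilde h(x)=\theta'\oplus\theta''$ lies in $|CC(f)|=\bL_\kappa$.
\end{proof}

\subsection{Persistence of repeated parts}

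\begin{lemma}\label{persist}
Given $u\in\Z^2$ and $C>0$, there is $N_0$ with the following property. Let $(E,\theta)$ be nilpotent of kernel type $\kappa$, and let $(W_j)$ be a flag with $\theta W_j\subset W_{j-1}$. Let $J$ be an interval of at least $N_0$ positive integers on which $\kappa_j$ is constant. Assume that, for $j\in J$, the sheaf $\ker\theta^j$ has all slopes $\geq-C$ and $\ker\theta^j/W_j$ has class $u$. Then, for some $j$ with $j-1,j\in J$,
\[
[W_j/W_{j-1}]=[\ker\theta^j/\ker\theta^{j-1}]\quad\text{in }K_0(X).
\]
\end{lemma}

\begin{proof}
Put $U_j=\ker\theta^j/W_j$. We must find $j$ with $[U_{j-1}]=[U_j]$. Inclusion and $\theta$ induce maps $a:U_j\to U_{j+1}$ and $b:U_{j+1}\to U_j$ with $ab=ba=\theta$.

Suppose that a sheaf is a quotient of some $U_j$ and a subsheaf of some $U_{j'}$, with $j,j'\in J$. Its rank is bounded, and the slope condition bounds its degree from both sides. So such sheaves have at most $k$ classes, with $k\geq1$ depending only on $u$ and $C$. The images $\theta^iU_j$ are of this kind and decrease strictly until they vanish. Hence $\theta^kU_j=0$.

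From now on all indices are at distance more than $5k$ from the ends of $J$. Since $\kappa_j=\kappa_{j+1}$, the map $\theta:\ker\theta^{j+1}\to\ker\theta^j/\ker\theta^{j-1}$ is onto. So $U_j=aU_{j-1}+bU_{j+1}$. Iterate this $3k$ times and use $a^kb^k=0$. We get
\[
U_j=A_j+B_j,\qquad A_j=a^{2k}U_{j-2k},\qquad B_j=b^{2k}U_{j+2k}.
\]
As $a^kB_j=0$, we have $a^kU_j=a^{3k}U_{j-2k}$. So the images $a^iU_{j-i}$, for $k\leq i\leq3k$, all equal $A_j$, and $a:A_j\to A_{j+1}$ is onto. By symmetry $b:B_{j+1}\to B_j$ is onto.

In each of these two chains of surjections, fewer than $k$ maps fail to be isomorphisms. If $J$ is long, there are $k+2$ consecutive indices between which all the maps are isomorphisms. For the first two of these indices, $a^k$ is injective on $A_j$ and zero on $B_j$, so $U_j=A_j\oplus B_j$. These two sheaves $U_j$ are isomorphic.
\end{proof}

We shall apply the lemma to limits of flags. Let $R=\C[[\pi]]$ and let $\cE$ be an $R$-flat coherent sheaf on $X_R$. A flag in the generic fibre extends uniquely to a flag with $R$-flat subquotients, and so gives a flag in the special fibre. Subquotients with isomorphic generic fibres have special fibres with the same class in $K_0(X)$.

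\subsection{Elementary divisors}\label{secdiv}
Let $\mathcal{O}\supset\C$ be a discrete valuation ring with uniformizer $\varpi$. Let $\varphi$ be an endomorphism of a vector bundle $V$ of rank $e$ on $X_{\mathcal{O}}$ that becomes invertible when $\varpi$ is inverted. A bar denotes reduction modulo $\varpi$. Put $M=\coker\varphi$, so that $M[\varpi]\simeq\ker\bar\varphi$ and $M/\varpi M=\coker\bar\varphi$. The Jantzen filtrations
\[
S^{(j)}=M[\varpi]\cap\varpi^{j-1}M,\qquad Q^{(j)}=\varpi^{j-1}M/\varpi^jM\qquad(j\geq1)
\]
consist of subsheaves and quotients of $\bar V$. They satisfy
\begin{equation}\label{jantzen}
S^{(j)}/S^{(j+1)}\simeq\ker\big(Q^{(j)}\to Q^{(j+1)}\big).
\end{equation}

Let $d_1\geq\dots\geq d_e$ be the exponents of the elementary divisors of $\varphi$ at the generic point of the special fibre. Then $\bigwedge^{e-r}\varphi$ is divisible by $\varpi$ exactly $d_{r+1}+\dots+d_e$ times. Let $\psi_r\in\End(\bigwedge^{e-r}\bar V)$ be the reduction of its quotient by this power of $\varpi$.

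\begin{lemma}\label{minors}
Let $0<r<e$. The map $\psi_r$ has generic rank one if and only if $d_r>d_{r+1}$. Suppose that this holds and that $\psi_r$ vanishes nowhere. Then, for $d_{r+1}<j\leq d_r$, $S=S^{(j)}$ is a subbundle of rank $r$ and $Q^{(j)}=\bar V/I$ is a bundle of rank $r$. Moreover $\psi_r$ factors as
\[
\textstyle\bigwedge^{e-r}\bar V\twoheadrightarrow\bigwedge^{e-r}(\bar V/S)\xrightarrow{\ \sim\ }\bigwedge^{e-r}I\hookrightarrow\bigwedge^{e-r}\bar V.
\]
In particular $\psi_r$ determines $S^{(j)}$ and $Q^{(j)}$.
\end{lemma}

\begin{proof}
The first assertion is read off from the Smith normal form. For the second, work near a point of the special fibre. Some square submatrix $a$ of $\varphi$ of size $e-r$ has determinant $\varpi^{d_{r+1}+\dots+d_e}$ times a unit. This determinant divides all minors of that size. By Cramer's rule, row and column operations bring $\varphi$ to the form $a\oplus a'$. The entries of $a'$ and of $a^{-1}$ are minors of sizes $e-r+1$ and $e-r-1$, divided by $\det a$. So $a'$ is divisible by $\varpi^{d_r}$, and $\varpi^{d_{r+1}}$ kills $\coker a$. All the assertions follow from this block form.
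\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{secproofs}

\subsection{The components with a single repeated part}

\begin{proposition}\label{single}
Let $\beta\in\Z^+$, and let $\eta\in\M$ satisfy $\eta(\beta)=0$ and $|\eta|=k\beta$ with $k\in\N$. For $N$ large, the monomial $H^\eta H_\beta^{N-k}$ has the same coefficient in $L_{\beta^N}$ and in $\hat y_\beta^N$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $\lambda',\eta'\in\M$ with $\lambda'$ nonempty, and an integer $k'$. Put $\lambda''=\eta'+\beta^{N-k'}$. We claim that $(c_{\lambda'}\otimes c_{\lambda''})(\nabla L_{\beta^N})=0$ for $N$ large.

Suppose not. Take $(E',\theta')\in\Lambda_{\lambda'}$ and $(E'',\theta'')\in\Lambda_{\lambda''}$ satisfying (G1). By Lemma \ref{restriction}, their sum $(E,\theta)$ is the special fibre of a family over $R$ whose generic fibre has kernel type $\beta^N$. In the generic fibre, the Higgs field identifies all the subquotients of the kernel flag. So $E$ has a flag with $\theta W_j\subset W_{j-1}$ whose $N$ subquotients have the same class $\zeta\in K_0(X)$.

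For $j$ outside bounded neighbourhoods of $0$ and $N$, the sheaf $\ker\theta^j/\ker\theta^{j-1}$ has class $\xi_\beta(E'')$. For these $j$ the numerical class of $\ker\theta^j/W_j$ is independent of $j$ and $N$. The slopes of $\ker\theta^j$ are bounded below by Section \ref{secgen}. Lemma \ref{persist} gives $\zeta=\xi_\beta(E'')$, so
\[
[E']+[E'']=N\xi_\beta(E'').
\]
But the action of $X\times\Pic^0X$ on $E'$ alone preserves (G1) and changes $[E']$. This is a contradiction.

\emph{Step 2.} Fix $\alpha\in\Z^+$, $\eta'$ and $k'$, and put $\kappa=\eta'+\beta^{N-k'}$. We claim that $H^\kappa$ does not occur in $D_\alpha L_{\beta^N}$ for $N$ large.

Expand $\nabla L_{\beta^N}$ in the $L_{\lambda'}\otimes L_{\lambda''}$. By \eqref{length}, only terms with $l(\lambda'')\leq N$ occur. Those contributing to $H_\alpha\otimes H^\kappa$ have $\lambda'\preceq(\alpha)$ and $\lambda''\preceq\kappa$. There are finitely many such $\lambda'$. Choose a polygon containing $\beta$ and the parts of $\eta'$, with a height $\ell$. By Lemma \ref{order} it contains the parts of $\lambda''$, and $w(\lambda'')\leq w(\kappa)$. Pad $\lambda''$ with zeros to length $N$. Then
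\[
\sum_{i=1}^N\big(\ell(\lambda''_i)-\ell(\beta)\big)^2\leq w(\kappa)-2\ell(\beta)\ell(|\kappa|)+N\ell(\beta)^2,
\]
and the right side does not depend on $N$. So boundedly many of the $N$ entries differ from $\beta$. Finitely many applications of Step 1 prove the claim.

\emph{Step 3.} Put $G=L_{\beta^N}-\hat y_\beta^N$. We argue by induction on $k$. If $k=0$, both coefficients are $1$. If $l(\eta)>k$, both are $0$, by \eqref{length} and \eqref{mirror}. Otherwise $\eta$ has a part $\beta+\alpha$ with $\alpha\in\Z^+$. Let $\eta'$ be $\eta$ with one such part removed.

By Step 2 and Lemma \ref{ode}, the coefficient of $H^{\eta'}H_\beta^{N-k+1}$ in $D_\alpha G$ vanishes for $N$ large. This coefficient is $\eta(\beta+\alpha)$ times that of $H^\eta H_\beta^{N-k}$ in $G$, plus contributions from a fixed finite list of other monomials of $G$. In these, $H_\beta$ has exponent at least $N-k+1$, so their coefficients vanish by induction.
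\end{proof}

\subsection{Products with large components}
In this subsection $\Delta$ is separated. For $\mu\in\N^{\Delta^*}$ put
\[
Y_\mu=\prod_{\beta\in\Delta^*}L_{\beta^{\mu(\beta)}}.
\]
Let $\mathbf{1}\in\N^{\Delta^*}$ be the vector with all entries $1$.

\begin{proposition}\label{key}
Fix $n_0,n\in\Z^{\Delta^*}$ and $\nu\in\N^{\Delta^*}$. Let $N$ be large, put $\mu=N\mathbf{1}+n_0$, and suppose that $c_{\mu+n}(Y_\mu L_\nu)\neq0$.
\begin{enumerate}
\item If $\nu=0$, then $n=0$.
\item If $n\in\N^{\Delta^*}$, then $n=\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the classes of the eigenspaces.} Take $(E,\theta_0)\in\Lambda_{\mu+n}$ satisfying (G1)--(G3), with associated data $S_\beta$, $Q_\beta$, $\xi_\beta$. Choose distinct nonzero numbers $a_\beta$. By Lemma \ref{collision}, $(E,\theta_0)$ is the special fibre of a family $(\cE,\theta)$ over $R=\C[[\pi]]$ whose generic fibre is a direct sum of Higgs sheaves
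\[
\cE^*\oplus\bigoplus_{\beta\in\Delta^*}\cE^\beta.
\]
Here $\theta$ is nilpotent of kernel type $\nu$ on $\cE^*$, and $\theta-a_\beta t$ is nilpotent of kernel type $\beta^{\mu(\beta)}$ on $\cE^\beta$, for some nonzero $t\in\pi R$.

Concatenate the kernel flags of the $\cE^\beta$, in decreasing order of $\beta$, and then that of $\cE^*$. Extend the result to a flag $\mathcal{W}$ of $\cE$ with flat subquotients. On each subquotient $\theta$ is a scalar, $a_\beta t$ or $0$. So the special fibre $W$ of $\mathcal{W}$ satisfies $\theta_0W_j\subset W_{j-1}$. The $\mu(\beta)$ subquotients of $W$ coming from $\cE^\beta$ have a common class in $K_0(X)$.

The indices $j$ that come from $\cE^\beta$ and for which the $j$-th part of $\mu+n$ is $\beta$ form an interval of length $N-O(1)$. On it, $\ker\theta_0^j/W_j$ has the fixed class $\sum_{\gamma>\beta}n(\gamma)(\gamma-\beta)$. By Lemma \ref{persist}, the common class is $\xi_\beta$. Since $[E]=\sum(\mu+n)(\beta)\xi_\beta$, the classes of the subquotients coming from $\cE^*$ add up to
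\begin{equation}\label{star}
\sum_\beta n(\beta)\xi_\beta.
\end{equation}
If $\nu=0$ this sum is zero, and (G2) gives (1). From now on assume $n\in\N^{\Delta^*}$.

\emph{Step 2: initial forms.} By (G3), $E$ and the cokernels of all powers of $\theta_0$ are vector bundles. So $\theta_0$ has the same Jordan form in every fibre, and $\cE$ is a vector bundle, say of rank $e$. Apply Section \ref{secdiv} to $\theta_0-T$ over $\C[T]_{(T)}$, whose cokernel is $E$. For $r=\rk\beta$, the map $\psi_r$ has rank one and vanishes nowhere. Call it $\chi_\beta$. The subbundle and quotient that it determines are $S_\beta$ and $Q_\beta$.

Let $v$ be the $\pi$-adic valuation. Write
\[
\textstyle P_r(T)=\bigwedge^{e-r}(\theta-T)=\sum_ip_{r,i}T^i,\qquad p_{r,i}\in\End\big(\bigwedge^{e-r}\cE\big).
\]
For $\rho>0$ put
\[
v_r(\rho)=\min_i\big(v(p_{r,i})+i\rho\big),\qquad g_r=v_{r-1}-2v_r+v_{r+1}.
\]
These functions are continuous and piecewise linear, with finitely many breaks, all rational. Let $\ini_\rho P_r=\sum\bar p_{r,i}u^i$, where $i$ runs over the indices attaining the minimum and $\bar p_{r,i}$ is the reduction of $\pi^{-v(p_{r,i})}p_{r,i}$.

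For $\rho\in\frac1b\Z_{>0}$, let $\mathcal{O}$ be the localization of $\C[[\varpi]][u]$ at the ideal $(\varpi)$, where $\varpi^b=\pi$. Its residue field is $\C(u)$. Apply Section \ref{secdiv} to $\varphi=\theta-u\pi^\rho$, whose reduction is $\theta_0$. Then
\[
\psi_r=\ini_\rho P_r,\qquad d_r-d_{r+1}=b\,g_r(\rho).
\]
Call a rational $\rho>0$ \emph{good} if $\ini_\rho P_{\rk\beta}\in\C[u]\chi_\beta$ for all $\beta\in\Delta^*$. All small $\rho$ are good, since for them the initial form is the lowest term of $P_r(T)$ modulo $\pi$.

\emph{Step 3: elementary divisors at a good value.} We claim that, for good $\rho$,
\begin{equation}\label{gap}
g_{\rk\beta}(\rho)=\mu(\beta)\min(\rho,v(t))+n(\beta)\rho\qquad(\beta\in\Delta^*).
\end{equation}

By Lemma \ref{minors}, each pair $(S_\beta,Q_\beta)$, extended to $\C(u)$, occurs in the sequence $(S^{(j)},Q^{(j)})_{j\geq1}$. This sequence starts with $(\ker\theta_0,\coker\theta_0)$, which is the pair of the largest $\beta$. It ends with $(S_0,Q_0)=(0,0)$.

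No other pair occurs. Indeed, suppose that the $j$-th pair is $(S_\beta,Q_\beta)$ and the next one is different. Let $\gamma$ be the predecessor of $\beta$ in $\Delta$. The nonzero sheaf \eqref{jantzen} is a quotient of $S_\beta/S_\gamma$ and a subsheaf of $\ker(Q_\beta\to Q_\gamma)$. By (G3) these are stable of the same slope. So it equals both, and the next pair is $(S_\gamma,Q_\gamma)$.

We now compute in two ways the class of the $\varpi$-power torsion sheaf $M=\coker\varphi$ in $K_0(X_{\C(u)})$. The $\varpi$-adic filtration gives
\[
[M]=\sum_j[Q^{(j)}]=b\sum_\beta g_{\rk\beta}(\rho)\,\xi_\beta.
\]
On the flat subquotients of $\mathcal{W}$, the map $\varphi$ is the scalar $a_\beta t-u\pi^\rho$ or $-u\pi^\rho$. These have valuations $\min(\rho,v(t))$ and $\rho$. By Step 1 and \eqref{star},
\[
[M]=b\sum_\beta\big(\mu(\beta)\min(\rho,v(t))+n(\beta)\rho\big)\xi_\beta.
\]
The group $K_0(X)$ embeds in $K_0(X_{\C(u)})$, so (G2) gives \eqref{gap}.

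\emph{Step 4: every value is good.} The initial forms are constant between consecutive breaks. Let $\rho_0$ be a break such that all smaller rational values are good. Since $n(\beta)\geq0$ and $\mu(\beta)>0$, formula \eqref{gap} and continuity give $g_{\rk\beta}(\rho_0)>0$. So $\ini_{\rho_0}P_{\rk\beta}$ has generic rank one.

Its term of highest degree in $u$ is the initial form just before $\rho_0$. Hence its leading coefficient is a nonzero multiple of $\chi_\beta$. As $X$ is proper, there is a Zariski neighbourhood $B$ of $\infty$ in the projective $u$-line such that, after division by the top power of $u$, it vanishes nowhere on $X\times B$. By Lemma \ref{minors} it takes values in the cone over a product of two Grassmannian bundles, since this is a closed condition. We obtain families of subbundles $S_\beta(u)$ and quotient bundles $Q_\beta(u)$ of $E$ over $B$, equal to $S_\beta$ and $Q_\beta$ at $u=\infty$.

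At the generic point of $B$ they belong to the Jantzen filtrations. So for all $u\in B$ they form a flag in $\ker\theta_0$ and a chain of quotients of $\coker\theta_0$. Their classes in $K_0(X)$ are constant, because $\Pic X$ contains no rational curve. By (G3) and Lemma \ref{rigid}(3), both families are constant. Therefore $\ini_{\rho_0}P_{\rk\beta}$ and $\chi_\beta$ are isomorphisms between the same two line bundles, and so they are proportional. Thus $\rho_0$ is good.

Just after $\rho_0$, the initial form is the lowest term of $\ini_{\rho_0}P_{\rk\beta}$. So all rational values up to the next break are good. By induction, \eqref{gap} holds for all $\rho>0$.

\emph{Step 5: conclusion.} For large $\rho$, the slope of $v_r$ is the order of vanishing of $P_r(T)$ at $T=0$. Let $s_1\geq s_2\geq\cdots$ be the sizes of the Jordan blocks of $\theta$ on $\cE^*$ at the generic point of the curve. This order is $s_{r+1}+s_{r+2}+\cdots$. So the final slope of $g_r$ is $s_r-s_{r+1}$, which is the number of parts of $\nu$ of rank $r$. As $\Delta$ is separated, the final slope of $g_{\rk\beta}$ is $\nu(\beta)$. By \eqref{gap} it is also $n(\beta)$.
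\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We prove that, for every polygon $\Delta$,
\begin{equation}\label{main}
c_\lambda(f)=[y^\lambda]f_\Delta\qquad(f\in A,\ \lambda\in\N^{\Delta^*}).
\end{equation}
Theorem \ref{thm2} is the case $f=H_{\beta_1}\cdots H_{\beta_s}$.

By Lemma \ref{order}, both sides depend only on $f_\Delta$. By Lemma \ref{FM} and the invariance of \eqref{mirror} under linear changes of coordinates, we may assume that $\Delta$ is separated, with the rank as height. We set $H_\gamma=0$ for $\gamma\notin\Delta$ and drop the subscript $\Delta$. It suffices to take $f=L_\nu$ with $\nu\in\N^{\Delta^*}$. Write $L_\nu=\sum_nb_ny^n$. We must show that $b_\lambda=\delta_{\lambda\nu}$.

Fix $D\geq w(\lambda)$ and put $\mu=N\mathbf{1}$. Write $\equiv$ for equality modulo terms of weight greater than $w(\mu)+D$. For fixed $n\in\Z^{\Delta^*}$ and $N$ large, we have
\[
y^{\mu+n}\equiv Y_{\mu+n}\equiv L_{\mu+n}.
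\]
The first congruence follows from Proposition \ref{single} and the second from Proposition \ref{key}(1). In each case, Lemma \ref{order} and \eqref{finite} leave a finite list of coefficients to compare, and this list does not depend on $N$.

Only finitely many $n$ have $b_n\neq0$ and $w(n)\leq D$. So for $N$ large,
\[
Y_\mu L_\nu\equiv\sum_{w(n)\leq D}b_ny^{\mu+n}\equiv\sum_{w(n)\leq D}b_nL_{\mu+n}.
\]
The two ends are polynomials, and $c_{\mu+\lambda}$ vanishes on monomials of weight greater than $w(\mu+\lambda)$. Hence $b_\lambda=c_{\mu+\lambda}(Y_\mu L_\nu)$. By Proposition \ref{key}(2), this is zero unless $\lambda=\nu$. In that case it is $1$, because $Y_\mu L_\nu$ is $H^{\mu+\nu}$ plus terms of higher weight. \qed

\subsection{Proof of Theorem \ref{thm3}}\label{secend}
The function $f$ lies in $A_\alpha$. By Lemma \ref{euler}, $f(E)$ depends only on $\tau(E)$. Consider the substitution $\Psi$ given by
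\[
\sum_\beta H_\beta z^\beta\longmapsto\prod_\delta\prod_{i\geq1}\big(1-x_{\delta,i}z^\delta\big)^{-1},
\]
where $\delta$ runs over the primitive elements of $\Z^+$. By Lemma \ref{euler}, the coefficient of $\prod x_{\delta,i}^{k_{\delta,i}}$ in $\Psi(H^\kappa)$ is the value of $f_\kappa$ on a direct sum of indecomposables of classes $k_{\delta,i}\delta$. So
\[
\Psi(f)=\sum_\tau f(\tau)\prod_\delta\mathrm{m}_{\tau^\delta}(x_\delta).
\]
Taking logarithms, we see that the evaluation \eqref{powersums} sends $\Psi(H_\beta)$ to $H_\beta$ if $\beta\in\Delta$, and to $0$ otherwise. Hence the two definitions of $f_\Delta$ agree, and part (1) is \eqref{main}.

For part (2), the Euler obstruction of $\overline{\mathfrak{Z}}_\lambda$ is $\pm L_\lambda$. By \eqref{main}, the terms of the expansion of $(L_\lambda)_\Delta$ with no negative exponent reduce to $y^\lambda$. Uniqueness follows because the $(L_\nu)_\Delta$, for $\nu\in\N^{\Delta^*}$, form a basis of the polynomial ring. \qed

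\end{document}
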